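\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{notat}{Notation}

\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Maximal determinants from skew-Hadamard matrices]
{Maximal $\{-1,1\}$-determinants of odd order from skew-Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barba's bound on the determinant of a $\{-1,1\}$-matrix of odd order $n$ is
conjectured to be attained whenever $n=q^2+(q+1)^2$.  The only infinite
family known to attain it is Brouwer's, from 1983, in which $q$ is an odd
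prime power.  We prove that the bound is attained whenever there is a
skew-Hadamard matrix of order $q+1$.  The skew-Hadamard conjecture therefore
implies the whole case $q\equiv3\bmod4$.  Unconditionally, we obtain the
maximal determinant, and a symmetric $2$-$(n,q^2,q(q-1)/2)$ design, for every
$q\equiv3\bmod4$ below $403$ and for $q=2^tv-1$ with $v$ any odd number and
$t>8\log_2v$.  Brouwer's orders have relative density zero among those now
settled.  We also prove that, for $n\equiv1\bmod4$, a determinant which falls
short of Barba's bound is at most $1-(2-o(1))/n$ times the bound.  The
constant $2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}
For which $n$ can one say exactly how large the determinant of an
$n\times n$ matrix with entries $\pm1$ can be?  Write $\md(n)$ for the
maximum.  Hadamard's bound~\cite{had}, $\md(n)\le n^{n/2}$, is attained by
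many families of matrices, but apart from $1$ and $2$ their orders are all
multiples of $4$.  For odd $n$ its place is taken by the bound of
Barba~\cite{bar} (see also Ehlich~\cite{ehl}),
\begin{equation}\label{barba}
\md(n)\le B(n):=\sqrt{2n-1}\,(n-1)^{(n-1)/2}.
\end{equation}
Equality requires $2n-1$ to be a square, say $(2q+1)^2$, so that
\begin{equation}\label{order}
n=q^2+(q+1)^2=2q^2+2q+1.
\end{equation}
A standing conjecture, recorded for example by Orrick~\cite{Or}, is that
this condition is also sufficient.

The evidence for the conjecture has been limited.  The projective plane of
order $3$ settles $q=2$, and a design of Bridges, Hall and Hayden~\cite{BHH}
settles $q=4$.  In 1983 Brouwer~\cite{bro} settled every odd prime power
$q$, using the affine plane and the quadratic residues of the field with $q$
elements.  As far as we know, no other infinite family of odd orders has
been found in which $\md(n)$ is determined; see the survey~\cite{BEHO} and
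the more recent account in~\cite{NP}.  When~(\ref{barba}) is not attained,
exact values and improved upper bounds have come from analysing candidate
Gram matrices one order at a time, as Orrick~\cite{Or} did for $n=15$ and
Brent, Orrick, Osborn and Zimmermann~\cite{BOOZ} did for $n=19$ and $37$.

In this paper we give a construction that needs neither a field nor a plane.
Our main result, Theorem~\ref{main}, is that \emph{if there is a
skew-Hadamard matrix of order $q+1$, then}
\begin{equation}\label{value}
\md(2q^2+2q+1)=(2q+1)\bigl(2q(q+1)\bigr)^{q(q+1)}.
\end{equation}
Skew-Hadamard matrices are conjectured to exist in all orders divisible
by~$4$; see~\cite{DKKOS}.  That conjecture thus implies the one about
Barba's bound for all $q\equiv3\bmod4$.  The skew-Hadamard matrices already
known give infinitely many new orders, beginning with
\begin{equation*}
\begin{array}{r|ccccccccc}
q & 15 & 35 & 39 & 51 & 55 & 63 & 75 & 87 & 91\\
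n & 481 & 2521 & 3121 & 5305 & 6161 & 8065 & 11401 & 15313 & 16745
\end{array}\,.
\end{equation*}
Each order also carries a symmetric design.  In Section~\ref{sect:orders} we
show that the odd part of $q+1$ can be prescribed arbitrarily, and that the
new orders outnumber Brouwer's by an unbounded factor.

We also determine how closely a determinant can approach Barba's bound
without reaching it.  By Theorem~\ref{gap}, a $\{-1,1\}$-matrix $R$ of order
$n\equiv1\bmod4$ satisfies
\begin{equation*}
|\det R|=B(n)\qquad\text{or}\qquad
|\det R|\le\Bigl(1-\frac{2-o(1)}{n}\Bigr)B(n),
\end{equation*}
and the constant $2$ cannot be increased.  This improves~(\ref{barba}) in
every large order $n\equiv1\bmod4$ that is not of the form~(\ref{order}).

The construction starts from the Hadamard matrices of order $q(q+1)$ found
by Williamson~\cite{Wi}.  Similar Kronecker products occur in Belevitch's
squaring of conference matrices~\cite{Be}, and our partition into blocks is
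modelled on that of Brouwer's matrix.  The new step is a way of joining two
copies of Williamson's matrix, with their tensor factors in opposite orders,
so that the result can be bordered to give Barba's Gram matrix.  The proof
of the upper bound rests on an identity between row and column Gram matrices
which Orrick~\cite{Or} used to test individual candidates.

\section{Gram matrices and cores}\label{sect:props}
\begin{notat}
We write $I$ for an identity matrix and $J$ for a square all-ones matrix,
with the order as a subscript where needed.  The all-ones column of length
$n$ is $\one$.  The Euclidean length of a vector $v$ is $|v|$, and
$\|A\|^2$ is the sum of the squares of the entries of a matrix $A$.
\end{notat}

\subsection{Barba's Gram matrix}
Put $M_0:=(n-1)I_n+J_n$, where $n>1$.  Its eigenvalues are $2n-1$, once, and
$n-1$, with multiplicity $n-1$.  Hence
\begin{equation}\label{Mzero}
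\det M_0=B(n)^2,\qquad
M_0^{-1}=\frac1{n-1}\Bigl(I_n-\frac{1}{2n-1}J_n\Bigr).
\end{equation}
To attain Barba's bound it is therefore enough to write $M_0=RR\T$ with $R$
a $\{-1,1\}$-matrix.  Other Gram matrices can be compared with $M_0$ by
means of the parity normalization of~\cite{Or}.

\begin{lem}\label{parity}
Let $R$ be a $\{-1,1\}$-matrix of order $n\equiv1\bmod4$.  After suitable
rows and columns are negated,
\begin{equation}\label{gammas}
RR\T=M_0+4\Gamma,\qquad R\T R=M_0+4\Gamma',
\end{equation}
where $\Gamma$ and $\Gamma'$ are symmetric integer matrices with zero
diagonal.
\end{lem}
\begin{proof}
Call a row or column even or odd according to the number of its positive
entries.  Since $n$ is odd, negating it changes its parity.  First negate
the odd rows.  The number of odd columns is then even, so negating them
leaves every row even.  Now any two rows, and any two columns, differ in an
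even number of places, so their inner product is congruent to $n$
modulo~$4$.
\end{proof}

\subsection{Skew cores}
\begin{defin}
A $\{-1,1\}$-matrix $H$ of order $h$ is {\em skew-Hadamard} if $HH\T=hI$ and
$H+H\T=2I$.
\end{defin}
Let $e$ be the all-ones column of length $q$.  The following lemma is
standard.
\begin{lem}\label{core}
If there is a skew-Hadamard matrix of order $q+1\ge2$, then there is a
$q\times q$ matrix $Q$, with zero diagonal and all other entries $\pm1$,
such that
\begin{equation}\label{Qrel}
Q\T=-Q,\qquad Qe=0,\qquad QQ\T=-Q^2=qI-J.
\end{equation}
The $\{-1,1\}$-matrix $U:=I+Q$ satisfies
\begin{equation}\label{Urel}
Ue=U\T e=e,\qquad UU\T=U\T U=(q+1)I-J.
\end{equation}
\end{lem}
\begin{proof}
Write $H=I+C$.  Then $C\T=-C$ and $CC\T=qI$.  Both properties survive when a
row and the corresponding column are negated, so we may assume that
\begin{equation*}
C=\begin{pmatrix}0&e\T\\-e&Q\end{pmatrix},\qquad\text{whence}\qquad
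CC\T=\begin{pmatrix}q&(Qe)\T\\Qe&J+QQ\T\end{pmatrix}.
\end{equation*}
This gives~(\ref{Qrel}), and~(\ref{Urel}) follows because $U\T=I-Q$.
\end{proof}

\section{A decomposition of Barba's Gram matrix}\label{sect:decomp}
\begin{theo}\label{main}
Suppose that there is a skew-Hadamard matrix of order $q+1\ge2$, and let
$n=2q^2+2q+1$.  Then there is a $\{-1,1\}$-matrix $R$ of order $n$ with
\begin{equation*}
RR\T=(n-1)I_n+J_n,\qquad R\one=R\T\one=(2q+1)\one.
\end{equation*}
In particular $\md(n)=B(n)$.
\end{theo}

\subsection{The matrix}
Take $Q$ and $U$ from Lemma~\ref{core}.  Throughout this section $I$ and $J$
without subscripts have order $q$, and $f:=e\otimes e$ is the all-ones
column of length $q^2$.  Define three matrices of order $q^2$,
\begin{equation}\label{XY}
X:=J\otimes I+U\otimes Q,\qquad Y_\pm:=I\otimes J\pm Q\otimes U.
\end{equation}
Since $Q$ vanishes exactly on its diagonal, the two terms in each of these
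have complementary supports.  Thus $X$, $Y_+$ and $Y_-$ are
$\{-1,1\}$-matrices, and so is
\begin{equation}\label{R}
R:=\begin{pmatrix}
X & X & U\otimes e & -U\otimes e & f\\[2pt]
Y_+ & Y_- & e\otimes U & e\otimes U & -f\\[2pt]
e\T\otimes U & -e\T\otimes U & J & J & e\\[2pt]
U\T\otimes e\T & U\otimes e\T & -J & J & e\\[2pt]
-f\T & f\T & e\T & e\T & 1
\end{pmatrix}.
\end{equation}
The block rows and the block columns both have sizes $q^2,q^2,q,q,1$, so $R$
has order $n$.

\begin{rema}
Up to the order and signs of columns, the rows of $(X\ \ U\otimes e)$ are
rows of Williamson's Hadamard matrix $J\otimes I_{q+1}+U\otimes C$.
Exchanging the tensor factors gives $(Y_+\ \ e\otimes U)$.  The usual
doubling of Hadamard matrices would place $(X\ \ X)$ above
$(Y_+\ \ {-Y_+})$ and make the two sets of rows orthogonal.  We use
$Y_-=-Y_++2I\otimes J$ instead.  This raises all the inner products between
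the two sets to exactly $2$, and the last column lowers them to $1$.
\end{rema}

\subsection{Proof of Theorem~\ref{main}}
Let $R_1,\dots,R_5$ be the block rows of~(\ref{R}).  We must show that
$R_iR_j\T$ is an all-ones matrix when $i<j$, and is an all-ones matrix plus
$2q(q+1)$ times the identity when $i=j$.  We use the rule
$(A\otimes A')(D\otimes D')=AD\otimes A'D'$, the relations~(\ref{Qrel})
and~(\ref{Urel}), and their consequences
\begin{gather*}
QJ=JQ=0,\qquad UJ=JU\T=J,\qquad Xf=Y_\pm f=qf,\\
(U\otimes e)J=(e\otimes U)J=J\otimes e=fe\T.
\end{gather*}

\subsubsection{Diagonal blocks}
The cross terms in $XX\T$ add up to $J\otimes(Q+Q\T)=0$, and those in
$Y_\pm Y_\pm\T$ add up to $\pm(Q+Q\T)\otimes J=0$.  Hence
\begin{align*}
XX\T+(U\otimes e)(U\otimes e)\T
 &=qJ\otimes I+UU\T\otimes(qI-J)+UU\T\otimes J\\
 &=q(J+UU\T)\otimes I=q(q+1)I_{q^2},\\
Y_\pm Y_\pm\T+(e\otimes U)(e\otimes U)\T
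 &=qI\otimes J+(qI-J)\otimes UU\T+J\otimes UU\T\\
 &=qI\otimes(J+UU\T)=q(q+1)I_{q^2}.
\end{align*}
It follows that $R_1R_1\T=R_2R_2\T=2q(q+1)I_{q^2}+ff\T$.  Moreover
\begin{equation*}
R_3R_3\T=R_4R_4\T=2q\bigl((q+1)I-J\bigr)+2qJ+J=2q(q+1)I+J,
\end{equation*}
and $R_5R_5\T=n=2q(q+1)+1$.

\subsubsection{Off-diagonal blocks}
Let $P_{ij}$ be the contribution of the first two block columns to
$R_iR_j\T$.  Then
\begin{align*}
P_{12}&=X(Y_++Y_-)\T=2X(I\otimes J)=2J\otimes J=2ff\T,\\
P_{13}&=(X-X)(e\otimes U\T)=0,\\
P_{14}&=X\bigl((U+U\T)\otimes e\bigr)=2X(I\otimes e)=2J\otimes e=2fe\T,\\
P_{23}&=(Y_+-Y_-)(e\otimes U\T)=2Qe\otimes UU\T=0,\\
P_{24}&=Y_+(U\otimes e)+Y_-(U\T\otimes e)\\
      &=\bigl(q(U+U\T)+Q(U-U\T)\bigr)\otimes e
       =2(qI+Q^2)\otimes e=2fe\T,\\
P_{34}&=(e\T\otimes U)\bigl((U-U\T)\otimes e\bigr)=2e\T Q\otimes Ue=0.
\end{align*}
The four products with $R_5$ are differences of row sums:
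\begin{equation*}
P_{15}=P_{25}=-qf+qf=0,\qquad P_{35}=-2qe,\qquad P_{45}=-qe+qe=0.
\end{equation*}
The contributions of the third and fourth block columns either cancel or
are equal.  Table~\ref{table:products} lists all the contributions, and in
each case the total is the all-ones matrix.  This proves that $RR\T=M_0$.

\begin{table}[ht]
\begin{tabular}{l|rrrrrrrrrr}
$ij$ & 12 & 13 & 14 & 15 & 23 & 24 & 25 & 34 & 35 & 45\\
\hline
block columns 1, 2 & $2$&$0$&$2$&$0$&$0$&$2$&$0$&$0$&$-2q$&$0$\\
block columns 3, 4 & $0$&$0$&$-2$&$0$&$2$&$0$&$2$&$0$&$2q$&$0$\\
block column 5 & $-1$&$1$&$1$&$1$&$-1$&$-1$&$-1$&$1$&$1$&$1$
\end{tabular}
\medskip
\caption{Contributions to $R_iR_j\T$, as multiples of the all-ones matrix
of the appropriate shape.\label{table:products}}
\end{table}

\subsubsection{Row and column sums}
The row sums of the blocks of~(\ref{R}) are
\begin{equation*}
\begin{pmatrix}
q&q&1&-1&1\\ q&q&1&1&-1\\ q&-q&q&q&1\\ q&q&-q&q&1\\ -q^2&q^2&q&q&1
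\end{pmatrix},
\end{equation*}
so $R\one=(2q+1)\one$.  Since $M_0\one=(2q+1)^2\one$, we also have
$R\T\one=R^{-1}M_0\one=(2q+1)\one$.  Finally $|\det R|=B(n)$
by~(\ref{Mzero}), and this is maximal by~(\ref{barba}).\qed

\subsection{Symmetric designs}
\begin{coro}\label{design}
If there is a skew-Hadamard matrix of order $q+1\ge4$, then there is a
symmetric $2$-$\bigl(2q^2+2q+1,\,q^2,\,q(q-1)/2\bigr)$ design.
\end{coro}
\begin{proof}
The $\{0,1\}$-matrix $D=(J_n-R)/2$ has all row and column sums equal to
$(n-2q-1)/2=q^2$, and
\begin{equation*}
DD\T=\tfrac14\bigl(nJ_n-2(2q+1)J_n+M_0\bigr)
=\tfrac12q(q+1)I_n+\tfrac12q(q-1)J_n.\qedhere
\end{equation*}
\end{proof}

\section{List of orders}\label{sect:orders}
Call $h$ a {\em skew order} if a skew-Hadamard matrix of order $h$ exists.
We use three known results.
\begin{enumerate}
\item The number $1$ is a skew order.  If $h$ is a skew order, then so are
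$2h$ and $h(p+1)$ for every prime power $p\equiv3\bmod4$.  This goes back to
Paley~\cite{pal} and Williamson~\cite{Wi}; see~\cite[Section~2.1]{DKKOS}.
\item Every multiple of $4$ below $404$ is a skew order.  Of the $2500$
multiples of $4$ up to $10000$, all but at most $769$ are skew
orders~\cite{DKKOS}.
\item If $v$ is odd and the binary expansion of $(v-1)/2$ has $w$ ones, then
$2^tv$ is a skew order for every $t\ge8w$.  This is a recent theorem of
Verma~\cite{Ve}.
\end{enumerate}

\subsection{Small values of $q$}
By the second result, (\ref{value}) holds for all $100$ values
$q\equiv3\bmod4$ below $403$.  Of these, $57$ are not prime powers.  The
smallest is $q=15$, which gives
\begin{equation*}
\md(481)=31\cdot480^{240}
\end{equation*}
and a symmetric $2$-$(481,225,105)$ design.  Below $10000$ we obtain at
least $1731$ values $q\equiv3\bmod4$, of which Brouwer's theorem covers
$625$.

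\subsection{Infinite families}
\begin{coro}\label{families}
Equation~(\ref{value}) holds for a positive integer $q$ in each of the
following cases:
\begin{enumerate}
\item $q+1=2^t(p_1+1)\cdots(p_r+1)$, where $t,r\ge0$ and the $p_i$ are prime
powers congruent to $3$ modulo $4$;
\item $q+1=2^tv$, where $v$ is any positive odd number and $t>8\log_2v$.
\end{enumerate}
\end{coro}
\begin{proof}
Combine Theorem~\ref{main} with the first and third results above, noting
that $w\le\log_2v$.
\end{proof}
For example, Barba's bound is attained in order $2^{2t+1}-2^{t+1}+1$ for
every $t\ge1$, whether or not $2^t-1$ is prime.

\subsection{The number of orders}
The number of prime powers up to $x$ is asymptotic to $x/\log x$.  The next
result therefore shows that almost all of the orders we obtain are new.

\begin{coro}\label{count}
Let $F(x)$ be the number of $q\le x$ covered by
Corollary~\ref{families}.  Then $F(x)/(x/\log x)\to\infty$ as $x\to\infty$.
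\end{coro}
\begin{proof}
Fix distinct numbers $m_1,\dots,m_r$, each one more than a prime congruent
to $3$ modulo $4$.  Let $S_i$ be the set of $q\le x$ of the form
$m_i(p+1)-1$ with $p\equiv3\bmod4$ prime.  By the prime number theorem for
arithmetic progressions, $|S_i|\sim x/(2m_i\log x)$.

Let $i\ne j$, and let $L$ be the least common multiple of $m_i$ and $m_j$.
If $q\in S_i\cap S_j$, then $q+1=Lu$ for an integer $u$ such that both
$(L/m_i)u-1$ and $(L/m_j)u-1$ are prime.  For fixed distinct positive
integers $a$ and $b$, Brun's sieve shows that only $O(x/\log^2x)$ integers
$u\le x$ make both $au-1$ and $bu-1$ prime~\cite[Chapter~2]{HR}.  The
intersections are thus negligible, and
\begin{equation*}
\liminf_{x\to\infty}\frac{F(x)}{x/\log x}\ge\frac12\sum_{i=1}^r\frac1{m_i}.
\end{equation*}
The right side can be made arbitrarily large, because the sum of the
reciprocals of the primes congruent to $3$ modulo $4$ diverges.
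\end{proof}

\section{The range of the determinant function near Barba's bound}
\label{sect:gap}
Replacing one symmetric pair of off-diagonal entries of $M_0$ by $-3$ lowers
its determinant by a relative amount of only $O(n^{-2})$.  We now show that,
for large $n$, no candidate so close to $M_0$ can be decomposed.

\begin{theo}\label{gap}
For every $\varepsilon>0$ there is an $n_0$ such that every
$\{-1,1\}$-matrix $R$ of order $n\ge n_0$, $n\equiv1\bmod4$, satisfies
\begin{equation*}
|\det R|=B(n)\qquad\text{or}\qquad
|\det R|\le\Bigl(1-\frac{2-\varepsilon}{n}\Bigr)B(n).
\end{equation*}
The statement becomes false if $2$ is replaced by a larger constant.
\end{theo}

For the three lemmas that follow, fix a sequence of matrices $R$, of orders
$n\equiv1\bmod4$ tending to infinity, with
\begin{equation}\label{near}
(1-2/n)B(n)\le|\det R|<B(n).
\end{equation}
All asymptotic notation refers to this sequence.  Normalize each $R$ as in
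Lemma~\ref{parity}.  By~(\ref{Mzero}) and~(\ref{near}), neither $\Gamma$ nor
$\Gamma'$ is zero.  Transposing $R$ exchanges them, so the first two lemmas
apply equally to $\Gamma'$.

\subsection{The determinant of a candidate Gram matrix}
We begin with an eigenvalue estimate in the spirit of Cohn~\cite{Co}.

\begin{lem}\label{crude}
We have $\|\Gamma\|^2=O(n)$.
\end{lem}
\begin{proof}
Write the eigenvalues of $RR\T$ as $n(1+\mu_i)$.  Then $\mu_i>-1$ and
$\sum\mu_i=0$.  Put $\rho:=(\sum\mu_i^2)^{1/2}$.  Since
$(1+4t)^2\ge1+8t^2$ for every integer $t$,
\begin{equation}\label{rho}
\rho^2=\frac1{n^2}\sum_{x\ne y}(1+4\Gamma_{xy})^2
\ge1-\frac1n+\frac{8\|\Gamma\|^2}{n^2}.
\end{equation}
Let $\phi(t):=t-\log(1+t)$.  The function
$\phi(t)/t^2=\int_0^1u(1+tu)^{-1}\,du$ is decreasing for $t>-1$, and
$\mu_i\le\rho$.  Hence $\phi(\mu_i)\ge\mu_i^2\phi(\rho)/\rho^2$, and
\begin{equation*}
\log\det(RR\T)=n\log n-\sum_i\phi(\mu_i)\le n\log n-\phi(\rho).
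\end{equation*}
On the other hand $\log B(n)^2=n\log n-\phi(1)+O(1/n)$, so~(\ref{near})
gives $\phi(\rho)\le\phi(1)+O(1/n)$.  By convexity
$\phi(\rho)\ge\phi(1)+(\rho-1)/2$.  Thus $\rho\le1+O(1/n)$, and the lemma
follows from~(\ref{rho}).
\end{proof}

\begin{lem}\label{loss}
We have
\begin{equation*}
\log\frac{|\det R|}{B(n)}\le-\frac{2\min(n,\|\Gamma\|^2)}{n^2}+o(1/n).
\end{equation*}
\end{lem}
\begin{proof}
Let $A:=4M_0^{-1/2}\Gamma M_0^{-1/2}$ and $\sigma:=\one\T\Gamma\one$.  By
Lemma~\ref{crude} we have $\|A\|=O(n^{-1/2})$ and
$|\Gamma\one|^2\le n\|\Gamma\|^2=O(n^2)$.  As $\Gamma$ is integral,
$|\sigma|\le\|\Gamma\|^2=O(n)$.  From~(\ref{Mzero}),
\begin{align*}
\tr A&=-\frac{4\sigma}{(n-1)(2n-1)},\\
\tr A^2&=\frac{16}{(n-1)^2}\Bigl(\|\Gamma\|^2-\frac{2|\Gamma\one|^2}{2n-1}
+\frac{\sigma^2}{(2n-1)^2}\Bigr).
\end{align*}
Since $\log\det(I+A)=\tr A-\frac12\tr A^2+O(\|A\|^3)$, it follows that
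\begin{equation*}
2\log\frac{|\det R|}{B(n)}
=-\frac{2\sigma+8\|\Gamma\|^2-8|\Gamma\one|^2/n}{n^2}+O(n^{-3/2}).
\end{equation*}
It therefore suffices to show that
\begin{equation}\label{K}
K:=6\|\Gamma\|^2-\frac8n|\Gamma\one|^2\ge4\min(n,\|\Gamma\|^2)-o(n).
\end{equation}

Let $S$ be the set of indices of rows of $\Gamma$ with more than $n^{2/3}$
nonzero entries.  Then $|S|=O(n^{1/3})$.  Write $\Gamma\one=u+u'$, where
$u_x=\sum_{y\notin S}\Gamma_{xy}$ for $x\in S$ and $u_x=0$ otherwise.  Each
$u'_x$ is a sum of $O(n^{2/3})$ entries of row $x$, so
$|u'|^2=O(n^{2/3})\|\Gamma\|^2=o(n^2)$ by the Cauchy--Schwarz inequality.
Hence $|\Gamma\one|^2=|u|^2+o(n^2)$.

For $x\in S$ let $a_x$ be the number of $y\notin S$ with
$\Gamma_{xy}\ne0$, and let $w_x:=\sum_{y\notin S}\Gamma_{xy}^2$.  Then
$a_x\le w_x$ and $u_x^2\le a_xw_x$.  By the symmetry of $\Gamma$ we have
$\|\Gamma\|^2=W+2\sum_{x\in S}w_x$ with $W\ge0$.  Therefore
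\begin{equation*}
K\ge6W+\sum_{x\in S}w_x\Bigl(12-\frac{8a_x}{n}\Bigr)-o(n),
\end{equation*}
and every term of the sum is nonnegative.  If some $a_x$ lies in $[n/2,n]$,
its term is at least $a_x(12-8a_x/n)\ge4n$.  Otherwise
$K\ge6W+8\sum w_x-o(n)\ge4\|\Gamma\|^2-o(n)$.  This proves~(\ref{K}).
\end{proof}

\subsection{Non-decomposability of sparse candidates}
So far we have used one Gram matrix at a time.  The next lemma uses the fact
that the two come from the same $\{-1,1\}$-matrix.

\begin{lem}\label{sparse}
We have $\max(\|\Gamma\|^2,\|\Gamma'\|^2)\ge(1-o(1))n$.
\end{lem}
\begin{proof}
Suppose not.  Passing to a subsequence, we may assume that both quantities
are at most $(1-\delta)n$ for a fixed $\delta>0$.  Let $Z$ and $Z'$ index
the zero rows of $\Gamma$ and of $\Gamma'$, and put $s:=n-|Z|$ and
$s':=n-|Z'|$.  Then $|Z|,|Z'|\ge\delta n$.  Transposing if necessary, we may
assume that $1\le s\le s'$.

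Let $r_x$ and $c_y$ be the row and column sums of $R$.  The identity
$(RR\T)R=R(R\T R)$ and~(\ref{gammas}) give
\begin{equation*}
c_y+4(\Gamma R)_{xy}=r_x+4(R\Gamma')_{xy}.
\end{equation*}
Taking $x\in Z$ and $y\in Z'$ shows that $r_x$ has the same value $r$ for
all $x\in Z$.  So if $v_y$ denotes column $y$ of $\Gamma'$, then
\begin{equation}\label{constant}
(Rv_y)_x=(c_y-r)/4=:\kappa_y\qquad\text{for all $x\in Z$ and all $y$.}
\end{equation}
By~(\ref{gammas}), every vector $v$ satisfies
\begin{equation}\label{sing}
\bigl(n-O(\sqrt n)\bigr)|v|^2\le|Rv|^2\le O(n)|v|^2,
\end{equation}
and the same holds for $R\T$.  In particular $|Z|r^2\le|R\one|^2=O(n^2)$ and
$|Z|\kappa_y^2\le|Rv_y|^2=O(n^2)$.  Hence $c_y=r+4\kappa_y=O(\sqrt n)$,
uniformly in $y$.

Let $g$ be the vector with entries $g_z:=|Z|^{-1}\sum_{x\in Z}R_{xz}$.  Then
\begin{equation}\label{g}
|g_z|\le1,\qquad |Z|\,|g_z|\le s+O(\sqrt n),\qquad |g|^2=O(1).
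\end{equation}
The second estimate follows from the bound on $c_z$, and the third
from~(\ref{sing}) applied to $R\T$ and the indicator vector of $Z$.
Averaging~(\ref{constant}) over $Z$ gives $\kappa_y=g\T v_y$.

Let $d_y$ be the sum of the absolute values of the entries of $v_y$, and let
$b_y$ be the number of its nonzero entries.  By integrality,
$b_y\le d_y\le|v_y|^2$.  The $s$ entries of $Rv_y$ outside $Z$ are at most
$d_y$ in magnitude, so
\begin{equation*}
|Rv_y|^2\le sd_y^2+|Z|(g\T v_y)^2
\le\Bigl(sd_y+|Z|\sum_{z:\,\Gamma'_{zy}\ne0}g_z^2\Bigr)|v_y|^2.
\end{equation*}
Comparing this with~(\ref{sing}), we obtain
\begin{equation}\label{key}
n-O(\sqrt n)\le sd_y+|Z|\sum_{z:\,\Gamma'_{zy}\ne0}g_z^2
\qquad\text{for all $y\notin Z'$.}
\end{equation}

Let $E:=\{z:|g_z|>n^{-1/8}\}$.  By~(\ref{g}) we have $|E|=O(n^{1/4})$, and
if $E$ is nonempty then $s\ge\delta n^{7/8}-O(\sqrt n)$.  In either case
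\begin{equation}\label{big}
|E|=o(s'),\qquad |Z|g_z^2\le(1+o(1))s\quad\text{for $z\in E$.}
\end{equation}
For the other indices we claim that
\begin{equation}\label{small}
\sum_{z\notin E}g_z^2b_z=o(s').
\end{equation}
Indeed, $\sum_zb_z\le\min(s'^2,n)$.  If $s'\le\sqrt n$, then $g_z^2=O(1/n)$
by~(\ref{g}), and the sum is $O(s'^2/n)$.  If $s'>\sqrt n$, then
$|g_z|=O(s'/n)$, so $g_z^2=O(n^{-9/8}s')$ for $z\notin E$, and the sum is
$O(n^{-1/8}s')$.

Now sum~(\ref{key}) over all $y\notin Z'\cup E$.  Using the symmetry of
$\Gamma'$, and then~(\ref{big}) and~(\ref{small}), we find that
\begin{align*}
(1-o(1))ns'
&\le s\sum_{y\notin E}d_y+|Z|\sum_zg_z^2b_z\\
&\le s\sum_{y\notin E}d_y+(1+o(1))s\sum_{z\in E}d_z+o(ns')\\
&\le(1+o(1))s\|\Gamma'\|^2+o(ns').
\end{align*}
Since $s\le s'$, this gives $\|\Gamma'\|^2\ge(1-o(1))n$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{gap}}
If the first assertion failed for some $\varepsilon$, there would be a
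sequence satisfying~(\ref{near}) with
$|\det R|/B(n)>1-(2-\varepsilon)/n$.  Apply Lemma~\ref{loss} to whichever of
$\Gamma$ and $\Gamma'$ has the larger norm.  With Lemma~\ref{sparse} this
gives $\log(|\det R|/B(n))\le-(2-o(1))/n$, a contradiction.

For the second assertion take $R$ from Theorem~\ref{main}, which is
available in infinitely many orders, and put $k=2q+1$.  By~(\ref{Mzero}),
\begin{equation*}
R^{-1}=R\T M_0^{-1}=\frac1{n-1}\Bigl(R\T-\frac1kJ_n\Bigr).
\end{equation*}
Changing an entry $R_{xy}=1$ to $-1$ multiplies the determinant by
\begin{equation*}
1-2(R^{-1})_{yx}=1-\frac{2(1-1/k)}{n-1}=1-\frac{2+o(1)}n.
\end{equation*}
So the constant $2$ cannot be increased.\qed

\section{Conclusion and outlook}
Barba's bound is attained in order $2q^2+2q+1$ whenever $q+1$ is the order
of a skew-Hadamard matrix.  In these orders the second largest absolute
value of the determinant is $\bigl(1-(2+o(1))/n\bigr)B(n)$.  In the orders
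$n\equiv1\bmod4$ for which $2n-1$ is not a square, the same expression is an
upper bound on $\md(n)$.

We have not proved the full conjecture on Barba's bound.  For
$q\equiv3\bmod4$, the first value not covered is $q=403$, and each new
skew-Hadamard order will settle a further case.  The other residue classes
need a different idea, since our proof uses the skew-symmetry of $Q$ to
cancel the cross terms in $UU\T$, $XX\T$ and $Y_\pm Y_\pm\T$.  To our
knowledge the first open case with $q\equiv1\bmod4$ is $q=21$, and the first
with $q$ even is still $q=6$, that is, $n=85$.

\end{document}
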